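\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Proof}{\par{\it Proof}. \ignorespaces}{\hfill$\square$\par\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Uniform Bounds for the Sorting Dynamics\\
of the Full Symmetric Toda Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a quantitative form of the sorting property of the full symmetric
Toda equation. It holds for every real symmetric $N\times N$ matrix, and
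involves neither the eigenvalues nor the minors of the eigenvector matrix.
If a solution removes $\nu$ inversions between $t=-\infty$ and $t=+\infty$,
then its off-diagonal part has norm at least $\varepsilon$ for a total time
$O(\nu/\varepsilon)$. The worst-case halting time is therefore of exact order
$N^2/\varepsilon$, and the same is true of the unshifted QR algorithm. We also
show that the path of the eigenvector matrix has length
$O(\nu\sqrt{\log\log N})$, which is optimal up to the iterated logarithm.
The lower bounds come from tridiagonal solutions.
\end{abstract}

\section{Introduction}

For a real symmetric $N\times N$ matrix $L=(a_{ij})$, $N\ge2$, the full
symmetric Toda equation \cite{DLNT} is
\begin{equation}\label{toda}
\frac{dL}{dt}=[B,L]\ ,\qquad B=(L)_{>0}-(L)_{<0}\ ,
\end{equation}
with $(L)_{>0}$ and $(L)_{<0}$ the parts of $L$ above and below the diagonal.
The higher members of the hierarchy are obtained by forming $B$ from powers of
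$L$. We measure the distance from the diagonal matrices by
\[
u=u(L)=\Big(\sum_{i<j}a_{ij}^2\Big)^{1/2}\ ,
\]
and we call $T(\varepsilon)=\inf\{t\ge0:u(L(t))\le\varepsilon\}$ the halting time.

Moser \cite{moser} found that tridiagonal solutions sort their eigenvalues, and
Deift, Nanda and Tomei \cite{DNT} studied (\ref{toda}) as an eigenvalue
algorithm. Kodama and McLaughlin \cite{KM} integrated the full hierarchy by
orthogonalization. They deduced that $L(t)\to\diag(\lambda_1,\dots,\lambda_N)$
when $\lambda_1>\dots>\lambda_N$ and the leading principal minors of the initial
eigenvector matrix do not vanish. The other limits were described through the
Bruhat order by Chernyakov, Sharygin and Sorin \cite{CSS}. Mart\'{\i}nez Torres
and Tomei constructed charts which linearize the flow, most recently for
multiple eigenvalues \cite{MT}. These results give exponential convergence, but
the rates are gaps between eigenvalues and the constants depend on the initial
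matrix. Stopping times for random initial matrices were studied in \cite{PDM},
and the limit law of Deift and Trogdon \cite{DT} is again governed by a gap.

For arbitrary data, the classical tool is the monotonicity of the partial traces
of $L$ (see \cite{DNT}, and \cite{lag} for the eigenvalues of the leading
submatrices). It gives $\int u^2dt\le N^2(\lambda_1-\lambda_N)/8$, and hence
\begin{equation}\label{old}
T(\varepsilon)\le\frac{N^2(\lambda_1-\lambda_N)}{8\,\varepsilon^2}\ .
\end{equation}

In this paper we show that the cost of the dynamics is controlled, as for a
sorting algorithm, by a number of inversions. Let $\nu\le N(N-1)/2$ be the number
of inversions which the solution removes from the diagonal between $t=-\infty$
and $t=+\infty$. With an absolute constant $C$ we prove that, for every solution,
\begin{equation}\label{main}
\big|\{t:u\ge\varepsilon\}\big|\le\frac{C\nu}{\varepsilon}\ ,\qquad
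\int_{-\infty}^{\infty}u\,dt\le 24\,\nu\sqrt{\log(2\log_2N+4)}\ .
\end{equation}
The first inequality replaces the factor $(\lambda_1-\lambda_N)/\varepsilon$ in
(\ref{old}) by a constant. The resulting order $N^2/\varepsilon$ is best possible,
even for tridiagonal matrices. The second inequality bounds the total rotation of
the eigenvectors. Here the tridiagonal examples approach $\pi\nu/2$ with
$\nu=N(N-1)/2$, and we do not know whether the iterated logarithm can be removed.
Both bounds extend to the hierarchy, and the first to the unshifted QR algorithm.
We are not aware of earlier bounds of these orders.

The proofs rest on a new Lyapunov function, a continuous version of the inversion
number. It is found by applying the solution formula of \cite{KM} to the space of
matrices which are triangular in the moving basis.

\section{Full Symmetric Toda Equation and the Inversion Number}

Let us first recall the solution of (\ref{toda}). We write
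\[
L=\Phi\Lambda\Phi^T\ ,\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_N)\ ,\qquad
\lambda_1\ge\dots\ge\lambda_N\ ,
\]
where $\Phi(t)\in O(N)$ solves $\Phi'=B\Phi$. Latin indices label the rows of
$\Phi$ and Greek indices its columns. We put $\phi_i=\Phi^Te_i$ and
$p_{i\alpha}=\Phi_{i\alpha}^2$. The matrix $(p_{i\alpha})$ is doubly stochastic.
Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm.

Since $L-B$ is lower triangular and $\Phi'=\Phi\Lambda-(L-B)\Phi$, we have
$\Phi(t)=R(t)\Phi(0)e^{t\Lambda}$, with $R$ lower triangular and
$R_{ii}'=-a_{ii}R_{ii}$. This is the orthogonalization formula of \cite{KM}:
\begin{equation}\label{span}
\spn\{\phi_1(t),\dots,\phi_k(t)\}=e^{t\Lambda}\spn\{\phi_1(0),\dots,\phi_k(0)\}\ .
\end{equation}
The tau function $D_k(t)$, the $k$th leading principal minor of $e^{2tL(0)}$,
equals $\prod_{i\le k}R_{ii}^{-2}$. Together with (\ref{toda}) this gives
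\begin{equation}\label{tau}
\frac14(\log D_k)''=\frac12\Big(\sum_{i\le k}a_{ii}\Big)'=\sum_{i\le k<j}a_{ij}^2\ .
\end{equation}
Thus the partial traces are monotone and bounded, and $u^2$ is integrable. As
$u^2$ has a bounded derivative, $L(t)$ has diagonal limits $L^{\pm}$ as
$t\to\pm\infty$. We define
\[
\inv\big(\diag(d_1,\dots,d_N)\big)=\#\{i<j:d_i<d_j\}\ ,\qquad
\nu=\inv(L^-)-\inv(L^+)\ .
\]
In the generic case of \cite{KM}, $\inv(L^+)=0$.

We shall use the following elementary fact about a subspace moved by a linear flow.

\begin{Lemma}\label{lemP}
Let $\cA$ be a symmetric operator on a finite-dimensional Euclidean space, and let
$P(t)$ be the orthogonal projection onto $V(t)=e^{t\cA}V(0)$. Then
\begin{equation}\label{ric}
P'=(1-P)\cA P+P\cA(1-P)\ .
\end{equation}
Let $\cE$ be an orthogonal projection commuting with $\cA$, with $\cA\ge0$ on
$\ran\cE$ and $\cA\le0$ on $\ker\cE$. If $e$ runs over an orthonormal basis of
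$\ran\cE$ with $\cA e=\cA_e e$, then
\begin{equation}\label{trE}
(\tr\cE P)'\ge2\sum_e\cA_e\,\|(1-\cE)Pe\|^2\ .
\end{equation}
\end{Lemma}
\begin{Proof}
Differentiating $Pv=v$ for $v=e^{t\cA}v_0$, $v_0\in V(0)$, gives
$P'P=(1-P)\cA P$. Then (\ref{ric}) follows from $P'=P'P+PP'$. Complete $\{e\}$ to
an orthonormal eigenbasis $\{f\}$ of $\cA$. Since
$(e,Pe)=\sum_f(f,Pe)^2$, equation (\ref{ric}) yields
\[
(\tr\cE P)'=2\sum_e\sum_f(\cA_e-\cA_f)(f,Pe)^2\ .
\]
The terms with $f\in\ran\cE$ cancel by antisymmetry, and $\cA_f\le0$ in the others.
\end{Proof}

We apply this on the space of real $N\times N$ matrices, with
\[
\cA Z=[\Lambda,Z]\ ,\qquad \cA e_{\alpha\beta}=(\lambda_\alpha-\lambda_\beta)e_{\alpha\beta}\ ,
\]
where $e_{\alpha\beta}$ are the matrix units. Consider
\begin{equation}\label{V}
V(t)=\spn\{\phi_i\phi_j^T:i<j\}\ ,\qquad
\widehat V(t)=\spn\{\phi_i\phi_j^T:i\le j\}\ .
\end{equation}
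The space $\widehat V$ consists of the matrices which preserve every subspace in
(\ref{span}), and $V$ of those which map each of them into the preceding one. Hence
\begin{equation}\label{move}
V(t)=e^{t\cA}V(0)\ ,\qquad \widehat V(t)=e^{t\cA}\widehat V(0)\ .
\end{equation}

Now define
\[
K=\sum_{i<j}\sum_{\alpha,\beta}\sgn(\lambda_\alpha-\lambda_\beta)\,p_{i\alpha}p_{j\beta}\ ,
\qquad
M_n=\sum_i\sum_{\alpha<\beta}(\lambda_\alpha-\lambda_\beta)^n\,p_{i\alpha}p_{i\beta}\ .
\]
If each site $i$ independently draws the value $\lambda_\alpha$ with probability
$p_{i\alpha}$, then $K$ is the expected Kendall statistic of the resulting list.
The sum of the $p_{i\alpha}$ over one eigenvalue is a diagonal entry of a spectral
projection of $L$. So such expressions are continuous functions of $L$ on the
isospectral set. At a diagonal matrix,
$K=\sum_{i<j}\sgn(d_i-d_j)$, which is $-2\inv$ plus a constant depending only on
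the spectrum.

\begin{Theorem}\label{thK}
Every solution of (\ref{toda}) satisfies $K'\ge\frac12M_1$. Consequently
\begin{equation}\label{budget}
\int_{-\infty}^{\infty}M_1\,dt\le4\nu\ .
\end{equation}
\end{Theorem}
\begin{Proof}
Let $P$ and $\widehat P$ be the orthogonal projections onto $V$ and $\widehat V$,
and let $\cE$ take the strictly upper triangular part. Put
\[
G=\tr\cE(P+\widehat P)=\frac{N(N-1)}2+
\sum_{\alpha<\beta}\sum_{i,j}\sgn(j-i)\,p_{i\alpha}p_{j\beta}\ .
\]
For $e=e_{\alpha\beta}$ the matrix
$(\widehat P-P)e=\sum_i\Phi_{i\alpha}\Phi_{i\beta}\,\phi_i\phi_i^T$
is symmetric. Therefore $1-\cE$ retains at least half of its squared norm, which
is $\sum_ip_{i\alpha}p_{i\beta}$. It follows that
\[
\|(1-\cE)Pe\|^2+\|(1-\cE)\widehat Pe\|^2\ge\frac12\|(1-\cE)(\widehat P-P)e\|^2
\ge\frac14\sum_ip_{i\alpha}p_{i\beta}\ .
\]
By (\ref{trE}) and (\ref{move}), $G'\ge M_1/2$.

The same holds for the function $\widetilde G$ obtained by reversing the order of
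the columns of $\Phi$ belonging to each multiple eigenvalue. In $G+\widetilde G$ the
pairs with $\lambda_\alpha=\lambda_\beta$ cancel from the sum, and
$G+\widetilde G=N(N-1)+2K$. Thus $K'\ge M_1/2$. Finally
$K(+\infty)-K(-\infty)=2\nu$.
\end{Proof}

We remark that the left side of (\ref{budget}) is invariant under the scaling
$L(t)\to cL(ct)$, $c>0$, while $\int u^2dt$ is not. This is what allows the spectrum
to drop out of the estimates.

\section{Quantitative Sorting Property}

There is no pointwise bound of $u$ by a multiple of $M_1$. For $N=2$,
\begin{equation}\label{two}
u=\frac{g}{2\cosh g(t-t_0)}\ ,\qquad M_1=\frac{2u^2}{g}\ ,\qquad g=\lambda_1-\lambda_2\ .
\end{equation}
Nevertheless, whenever $u\ge\varepsilon$, a fixed part of (\ref{budget}) is spent
within time $1/\varepsilon$. To prove this, put
\[
\omega_{ij}=a_{jj}-a_{ii}\ ,\qquad W^2=\sum_{i<j}\omega_{ij}^2a_{ij}^2\ .
\]

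\begin{Lemma}\label{lemW}
Along any solution,
\begin{gather}
|(u^2)'|\le2uW\ ,\qquad (u^2)''\ge2W^2-16u^4\ ,\label{virial}\\
M_2=2u^2\ ,\qquad M_4\le4W^2+14u^4\ .\label{moments}
\end{gather}
\end{Lemma}
\begin{Proof}
Write $L=D+X+X^T$ with $D$ diagonal and $X=(L)_{>0}$, and put $Y=2[X,X^T]$. Then
(\ref{toda}) reads
\[
a_{ij}'=\omega_{ij}a_{ij}+Y_{ij}\quad(i<j)\ ,\qquad a_{ii}'=Y_{ii}\ .
\]
We have
\begin{equation}\label{comm}
\|[X,X^T]\|^2=2\|XX^T\|^2-2\|X^2\|^2\le2\|X\|^4\ ,
\end{equation}
so $\sum_{i<j}Y_{ij}^2\le4u^4$. Also $|Y_{ii}|\le2u^2$, so
$|\omega_{ij}'|\le4u^2$. Since $\tr X^TY=0$, we get
$(u^2)'=2\sum_{i<j}\omega_{ij}a_{ij}^2$, which gives the first inequality.
Differentiating once more,
\[
(u^2)''=\sum_{i<j}\big(2\omega_{ij}'a_{ij}^2+4\omega_{ij}^2a_{ij}^2
+4\omega_{ij}a_{ij}Y_{ij}\big)\ge-8u^4+4W^2-8Wu^2\ ,
\]
and $8Wu^2\le2W^2+8u^4$. This proves (\ref{virial}).

Let $\Omega=X+X^T$. The distribution $\sum_\alpha p_{i\alpha}\delta_{\lambda_\alpha}$
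has mean $a_{ii}$ and variance $\sigma_i^2=\|\Omega e_i\|^2\le u^2$. Its fourth
central moment is
\[
m_i=\|(L-a_{ii})^2e_i\|^2=\|(D-a_{ii})\Omega e_i+\Omega^2e_i\|^2\ .
\]
Hence $M_2=\sum_i\sigma_i^2=2u^2$ and $M_4=\sum_i(m_i+3\sigma_i^4)$. Here
$\sum_im_i\le4W^2+2\|\Omega^2\|^2\le4W^2+8u^4$ and $\sum_i\sigma_i^4\le2u^4$.
\end{Proof}

The next proof begins by selecting a point near which $u$ is almost maximal. This
device is borrowed from the regularity theory of harmonic maps \cite{schoen}.

\begin{Lemma}\label{lemreg}
If $u(t_0)\ge\varepsilon>0$, then
\[
\int_{t_0-1/\varepsilon}^{t_0+1/\varepsilon}M_1\,dt\ge c_0\equiv561^{-2}\ .
\]
\end{Lemma}
\begin{Proof}
Put $r(t)=1/\varepsilon-|t-t_0|$, and let $t_1$ maximize $r(t)u(t)$ on the interval
of integration. With $u_1=u(t_1)$ we have $r(t_1)u_1\ge1$. If
$|t-t_1|\le1/(2u_1)$, then $r(t)\ge r(t_1)/2$, so $t$ lies in the interval and
$u(t)\le2u_1$. We replace $L(t)$ by the solution $u_1^{-1}L(t_1+t/u_1)$, which
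preserves $M_1dt$. It then suffices to prove $\int_{-1/2}^{1/2}M_1dt\ge c_0$ when
\[
u(0)=1\ ,\qquad u\le2\ \mbox{ on }\ [-\tfrac12,\tfrac12]\ .
\]

Multiply the second inequality in (\ref{virial}) by $\frac12-|t|$ and integrate
over this interval. We obtain
\[
2\int_{-1/2}^{1/2}\big(\tfrac12-|t|\big)W^2dt\le u(\tfrac12)^2+u(-\tfrac12)^2-2u(0)^2+64\le70\ .
\]
Hence $\int_{-1/4}^{1/4}W^2dt\le140$. The first inequality in (\ref{virial}) then
gives $|u(t)-1|\le\sqrt{140|t|}\le\frac12$ on $J=[-\frac1{560},\frac1{560}]$. By
(\ref{moments}),
\[
\int_JM_2\,dt\ge\frac1{560}\ ,\qquad\int_JM_4\,dt\le561\ .
\]
H\"older's inequality, applied to the sums and the integral together, gives
$(\int_JM_2)^3\le(\int_JM_1)^2\int_JM_4$. The lemma follows.
\end{Proof}

We can now state the main result. Put $C_0=4/c_0$; no attempt has been made to
optimize this constant.

\begin{Theorem}\label{thT}
For every real symmetric initial matrix and every $\varepsilon>0$, the set
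$\{t\in{\mathbb R}:u(t)\ge\varepsilon\}$ can be covered by at most $C_0\nu$ intervals
of length $4/\varepsilon$. In particular
\[
T(\varepsilon)\le\frac{4C_0\nu}{\varepsilon}\le\frac{2C_0N^2}{\varepsilon}\ .
\]
\end{Theorem}
\begin{Proof}
Take points of this set whose mutual distances are at least $2/\varepsilon$. The
corresponding intervals of Lemma \ref{lemreg} have disjoint interiors, so by
(\ref{budget}) there are at most $4\nu/c_0$ such points. If the collection is
maximal, every point of the set is within $2/\varepsilon$ of one of them.
\end{Proof}

Outside these intervals, the diagonal of $L(t)$ is within $\sqrt2\,\varepsilon$ in
Euclidean norm of a rearrangement of the spectrum, by the Hoffman--Wielandt
inequality. Note that no uniform bound can hold for the time at which the
\emph{final} arrangement is reached, since $t_0$ in (\ref{two}) is arbitrary.
Theorem \ref{thT} says that any long delay is spent near diagonal matrices.

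\section{Total Rotation of the Eigenvectors}

Since $\|\Phi'\|=\sqrt2\,u$, the integral $\int u\,dt$ is the length of the path
$\Phi(t)$, normalized so that a plane rotation through an angle $\theta$ has length
$\theta$. The single exchange (\ref{two}) has length $\pi/2$. Theorem \ref{thT} is a
weak-type bound for $u$ and does not control this integral, so a further argument is
needed. We assume that $L$ is not scalar.

Let $\mu_1>\dots>\mu_q$ be the distinct eigenvalues. For $1\le m<q$, put
$\gamma_m=\mu_m-\mu_{m+1}$, and let $E_m$ be the diagonal projection onto the indices
with $\lambda_\alpha\ge\mu_m$. Then $\Lambda=\mu_q+\sum_m\gamma_mE_m$. Put
\[
\Pi_m=\Phi E_m\Phi^T\ ,\qquad u_m=u(\Pi_m)\ .
\]
The diagonal entries $\pi_i$ of the projection $\Pi_m$ satisfy
\begin{equation}\label{pi}
\pi_i(1-\pi_i)=\sum_{j\ne i}(\Pi_m)_{ij}^2\le u_m^2\ ,\qquad
\sum_i\pi_i(1-\pi_i)=2u_m^2\ .
\end{equation}
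Therefore
\begin{equation}\label{split}
u\le\sum_m\gamma_mu_m\ ,\qquad M_1=2\sum_m\gamma_mu_m^2\ .
\end{equation}
So (\ref{budget}) controls the terms in which $u_m$ is not small.

For the other terms we follow the principal angles between $V(t)$ and a fixed
subspace. That such angles decrease under subspace iteration is classical
\cite{parlett}; we need the exact rate.

\begin{Lemma}\label{lemang}
In the setting of Lemma \ref{lemP}, suppose that $\cA$ is positive definite on
$\ran\cE$. Put
\[
n=\dim V-\dim(V\cap\ran\cE)-\dim(V\cap\ker\cE)\ .
\]
Then $n$ is constant and equals $\tr\cE P(+\infty)-\tr\cE P(-\infty)$. There are
smooth angles $\theta_j(t)\in(0,\pi/2)$ and smooth orthonormal vectors
$\xi_j(t)\in\ran\cE$, $\zeta_j(t)\in\ker\cE$, $1\le j\le n$, with the following
properties. With $s_j=\sin\theta_j$ and $c_j=\cos\theta_j$, the orthonormal vectors
$v_j=c_j\xi_j+s_j\zeta_j$ lie in $V(t)$, and
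\begin{gather}
\cE Pz=\sum_js_jc_j\,(\zeta_j,z)\,\xi_j\qquad(z\in\ker\cE)\ ,\label{corner}\\
\theta_j'=-s_jc_j\big((\xi_j,\cA\xi_j)-(\zeta_j,\cA\zeta_j)\big)\ .\label{theta}
\end{gather}
\end{Lemma}
\begin{Proof}
The spaces $\ran\cE$ and $\ker\cE$ are invariant under $e^{t\cA}$, so their
intersections with $V(t)$ have constant dimensions. Consider the real analytic
family of symmetric operators $\cE P(t)\cE$ on $\ran\cE$. Its rank is
$\dim V-\dim(V\cap\ker\cE)$, and its eigenspace for the eigenvalue $1$ is
$V\cap\ran\cE$. By Rellich's theorem \cite[Ch.~II, \S6]{kato}, it has analytic
eigenvalues and an analytic orthonormal basis of eigenvectors. The multiplicities of
$0$ and $1$ being constant, exactly $n$ of the eigenvalues stay in $(0,1)$, and the
others are identically $0$ or $1$.

Call these $n$ eigenvalues $c_j^2$, and their eigenvectors $\xi_j$. Put
$v_j=P\xi_j/c_j$ and $\zeta_j=(1-\cE)v_j/s_j$. The $v_j$ are orthonormal and
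$\cE v_j=c_j\xi_j$, so the $\zeta_j$ are orthonormal too. We have
\[
P\xi_j=c_j(c_j\xi_j+s_j\zeta_j)\ ,\qquad(1-P)\xi_j=s_j(s_j\xi_j-c_j\zeta_j)\ .
\]
Thus $(1-\cE)P\xi_j=s_jc_j\zeta_j$, while $(1-\cE)P$ annihilates the remaining
eigenvectors. Taking adjoints gives (\ref{corner}). By (\ref{ric}),
\[
(c_j^2)'=(\xi_j,P'\xi_j)=2\big((1-P)\xi_j,\cA P\xi_j\big)
=2s_j^2c_j^2\big((\xi_j,\cA\xi_j)-(\zeta_j,\cA\zeta_j)\big)\ ,
\]
which is (\ref{theta}). It shows that $(\log\tan\theta_j)'$ is bounded above by a
negative constant. So each $c_j^2$ increases from $0$ to $1$, and $\tr\cE P$
increases by $n$.
\end{Proof}

We now return to $\cA=[\Lambda,\cdot\,]$ and the space $V(t)$ of (\ref{V}). Since
$\cA$ annihilates the diagonal matrices, we are free to change the inner product on
them. We do so by the dyadic device familiar from the Rademacher--Menshov theorem.
Let $h=\lceil\log_2N\rceil+1$. For each $l=0,\dots,h-1$, partition $\{1,\dots,N\}$ by
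the intervals $(j2^l,(j+1)2^l]$. With $I$ running over the parts of these $h$
partitions, put
\[
(Z,Z')_*=\tr Z^TZ'+\frac1h\sum_IZ(I)Z'(I)\ ,\qquad Z(I)=\sum_{\alpha\in I}Z_{\alpha\alpha}\ .
\]
The off-diagonal matrix units are still orthonormal, and orthogonal to the diagonal
matrices. So $\cA$ is still symmetric. Moreover
\begin{equation}\label{star}
\|Z\|^2\le\|Z\|_*^2\le\|Z\|^2+\Big(\sum_\alpha|Z_{\alpha\alpha}|\Big)^2\ ,\qquad
|\tr E_mZ|\le h\|Z\|_*\ .
\end{equation}
The last inequality holds because an initial segment of indices is a disjoint union
of at most $h$ of the intervals $I$.

Let $z_m$ be the diagonal matrix with $(z_m,Z)_*=\tr E_mZ$ for all $Z$, so that
$\|z_m\|_*\le h$. Let $y_m(t)$ be its $*$-orthogonal projection onto $V(t)$.

\begin{Lemma}\label{lemy}
We have $\|y_m\|_*\le u_m$. If $u_m\le1/10$, then
\[
\|E_my_m(1-E_m)\|^2+\|(1-E_m)y_mE_m\|^2\ge\frac13u_m^2\ .
\]
\end{Lemma}
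\begin{Proof}
Write $\Pi_m=\Delta+X+X^T$ with $\Delta=\diag(\pi_i)$ and $X=(\Pi_m)_{>0}$. Put
$x=\Phi^TX\Phi\in V$, so that $\|x\|=u_m$. For $v\in V$ the matrix $\Phi v\Phi^T$ is
strictly upper triangular, and hence
\[
(y_m,v)_*=\tr E_mv=\tr x^Tv\ .
\]
With (\ref{star}) this gives $\|y_m\|_*\le u_m$ and $(y_m,x)_*=u_m^2$.

From $x+x^T=E_m-\Phi^T\Delta\Phi$ we find that $2x_{\alpha\alpha}$ equals
$\sum_i(1-\pi_i)p_{i\alpha}$ if $\lambda_\alpha\ge\mu_m$, and
$-\sum_i\pi_ip_{i\alpha}$ otherwise. By (\ref{pi}),
$\sum_\alpha|x_{\alpha\alpha}|=2u_m^2$. Therefore
\begin{equation}\label{close}
\|x-y_m\|^2\le\|x\|_*^2-2u_m^2+\|y_m\|_*^2\le4u_m^4\ .
\end{equation}

Next we estimate $\|[E_m,x]\|=\|[\Delta,X]+[X^T,X]\|$. With $\Omega=X+X^T$, the
equation $\Pi_m^2=\Pi_m$ gives $(\pi_i+\pi_j-1)X_{ij}=-(\Omega^2)_{ij}$ for $i<j$.
Also
\[
(\pi_i-\pi_j)^2=1-2\pi_i(1-\pi_i)-2\pi_j(1-\pi_j)-(\pi_i+\pi_j-1)^2\ .
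\]
Multiplying by $X_{ij}^2$, summing, and using (\ref{pi}), we get
\[
\|[\Delta,X]\|^2\ge u_m^2-4u_m^4-\tfrac12\|\Omega^2\|^2\ge u_m^2-6u_m^4\ .
\]
The map $Z\mapsto[E_m,Z]$ does not increase $\|\cdot\|$. So by (\ref{comm}) and
(\ref{close}),
\[
\|[E_m,y_m]\|\ge u_m\Big(\sqrt{1-6u_m^2}-(2+\sqrt2)u_m\Big)\ge0.6\,u_m
\]
for $u_m\le1/10$. The square of the left side is the sum in the statement.
\end{Proof}

\begin{Theorem}\label{thL}
For every real symmetric initial matrix,
\[
\int_{-\infty}^{\infty}u\,dt\le24\,\nu\sqrt{\log2h}\ ,\qquad h=\lceil\log_2N\rceil+1\ .
\]
\end{Theorem}
\begin{Proof}
Let $\cE$ be the projection which keeps the entries $(\alpha,\beta)$ with
$\lambda_\alpha>\lambda_\beta$. It is orthogonal for both inner products, and the
number $n$ of Lemma \ref{lemang} is the same for both. For the Frobenius product,
\[
\tr\cE P=\sum_{i<j}\sum_{\lambda_\alpha>\lambda_\beta}p_{i\alpha}p_{j\beta}
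\longrightarrow\#\{i<j:L^\pm_{ii}>L^\pm_{jj}\}\qquad(t\to\pm\infty)\ .
\]
Hence $n=\nu$. From now on we use Lemma \ref{lemang} with the product
$(\,,\,)_*$.

Fix $0<\delta\le1/10$, put $\rho=\delta/h$, and define
\[
F=-\sum_{j=1}^{\nu}\log(s_j+\rho)\ ,\qquad\kappa_j=\frac{s_jc_j^2}{s_j+\rho}\ ,\qquad
\cU_mZ=E_mZ(1-E_m)\ .
\]
On $\ran\cE$ we have $\cA=\sum_m\gamma_m\cU_m$. So (\ref{theta}) gives
\begin{equation}\label{Fprime}
F'\ge\sum_m\gamma_m\sum_j\kappa_j\|\cU_m\xi_j\|^2\ .
\end{equation}
The total increase of $F$ is at most $\nu\log(1+1/\rho)$.

Consider an index $m$ with $0<u_m\le\delta$, and put $w_j=(\zeta_j,z_m)_*$. Since
$z_m\in\ker\cE$, we have $(v_j,y_m)_*=(v_j,z_m)_*=s_jw_j$. Bessel's inequality and
Lemma \ref{lemy} give
\[
\sum_jw_j^2\le h^2\ ,\qquad\sum_js_j^2w_j^2\le u_m^2\ .
\]
Therefore
\[
\sum_js_j(s_j+\rho)w_j^2\le u_m^2+\rho hu_m\le2\delta u_m\ .
\]
By (\ref{corner}) and $\cU_m=\cU_m\cE$, we have
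$\cU_my_m=\sum_js_jc_jw_j\,\cU_m\xi_j$. The Cauchy--Schwarz inequality now yields
\[
\|\cU_my_m\|^2\le2\delta u_m\sum_j\kappa_j\|\cU_m\xi_j\|^2\ .
\]
Combining this with (\ref{Fprime}),
\[
\int_{-\infty}^{\infty}\sum_{0<u_m\le\delta}\gamma_m
\frac{\|E_my_m(1-E_m)\|^2}{u_m}\,dt\le2\delta\nu\log\Big(1+\frac h\delta\Big)\ .
\]

The same bound holds for $(1-E_m)y_mE_m$. To see this, repeat the argument for
$V(-t)=e^{-t\cA}V(0)$, with $\cE$ keeping the entries with
$\lambda_\alpha<\lambda_\beta$. The number of angles is
$\inv(L^-)-\inv(L^+)=\nu$ again, and $z_m$ is unchanged.

We add the two bounds and apply Lemma \ref{lemy}. For the terms with $u_m>\delta$ we
use $u_m\le u_m^2/\delta$, (\ref{split}) and (\ref{budget}). The result is
\[
\int_{-\infty}^{\infty}u\,dt\le\int_{-\infty}^{\infty}\sum_m\gamma_mu_m\,dt
\le12\,\delta\nu\log\Big(1+\frac h\delta\Big)+\frac{2\nu}{\delta}\ .
\]
Take $\delta=1/(10\sqrt{\log2h})$. Since $h\ge2$, we have $\delta\le1/10$ and
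$1+h/\delta\le(2h)^3$. The right side is then at most $23.6\,\nu\sqrt{\log2h}$.
\end{Proof}

\section{The Hierarchy and the QR Algorithm}

Along a straight line in the space of times, the hierarchy becomes
\begin{equation}\label{hier}
\frac{dL}{dt}=\big[(f(L))_{>0}-(f(L))_{<0}\,,\,L\big]
\end{equation}
for a real function $f$ on the spectrum. Then $f(L)$ solves (\ref{toda}) with the
same eigenvector matrix, and Theorems \ref{thK}--\ref{thL} apply to it. In
particular, the bound on the length of $\Phi(t)$ holds for every $f$. To return from
$f(L)$ to $L$ we use the identity $M_2=2u^2$, in the form
\begin{equation}\label{lip}
u(f(L))^2=\frac12\sum_i\sum_{\alpha<\beta}
\big(f(\lambda_\alpha)-f(\lambda_\beta)\big)^2p_{i\alpha}p_{i\beta}\ .
\end{equation}

Recall also that the unshifted QR algorithm factors a positive definite matrix as
$A_l=Q_lR_l$ and sets $A_{l+1}=R_lQ_l$. Here $Q_l$ is orthogonal and $R_l$ is upper
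triangular with positive diagonal. By the theorem of Symes \cite{symes} (see
\cite{DLNT} for full matrices), $A_l=e^{L(l)}$, where $L(t)$ solves (\ref{toda})
with $L(0)=\log A_0$.

\begin{Corollary}\label{corQR}
(a) Suppose that $|f(\lambda_\alpha)-f(\lambda_\beta)|\ge\ell|\lambda_\alpha-\lambda_\beta|$
for all $\alpha,\beta$ and some $\ell>0$. Then a solution of (\ref{hier}) has
$u(L)\ge\varepsilon$ for a total time at most $2C_0N^2/(\ell\varepsilon)$.

(b) Let $A_0$ be any positive definite matrix, $\lambda_{\max}$ its largest
eigenvalue, and $0<\varepsilon\le1$. Then $u(A_l)\ge\varepsilon\lambda_{\max}$ for at
most $3C_0N^2/\varepsilon$ values of $l$.
\end{Corollary}
\begin{Proof}
In (a), (\ref{lip}) gives $u(f(L))\ge\ell\,u(L)$, and we apply Theorem \ref{thT} to
$f(L)$. In (b), (\ref{lip}) with $f=\exp$ gives
$u(A_l)\le\lambda_{\max}u(L(l))$. Each interval of Theorem \ref{thT} contains at most
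$4/\varepsilon+1\le5/\varepsilon$ integers, and $\nu\le N^2/2$.
\end{Proof}

The bound in (b) involves neither the ratios of the eigenvalues nor the condition
number. It concerns only the iteration without shifts.

\section{Tridiagonal Solutions and Optimality}

We finish with the lower bounds. Let $L(0)$ be a Jacobi matrix, that is,
tridiagonal with $a_{k,k+1}>0$. Such matrices correspond bijectively to the measures
$\sigma=\sum_{\alpha=1}^Nw_\alpha\delta_{\lambda_\alpha}$ with distinct
$\lambda_\alpha$ and positive weights, taken up to a constant factor; here
$w_\alpha\propto p_{1\alpha}(0)$. By (\ref{span}), $L(t)$ corresponds to
$e^{2t\lambda}\sigma$. The Hankel determinants of this measure are
\begin{equation}\label{hankel}
H_k(t)=\sum_{|S|=k}\ \prod_{\substack{\alpha,\beta\in S\\ \alpha<\beta}}
(\lambda_\alpha-\lambda_\beta)^2\prod_{\alpha\in S}w_\alpha e^{2t\lambda_\alpha}\ ,
\qquad H_0=1\ ,
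\end{equation}
and $D_k$ is a constant multiple of $H_k$ \cite{KM}. The classical formula for the
recurrence coefficients \cite{szego} and (\ref{tau}) give
\begin{equation}\label{bk}
a_{k,k+1}^2=\frac{H_{k+1}H_{k-1}}{H_k^2}=\frac14(\log H_k)''\ .
\end{equation}

\begin{Theorem}\label{thlow}
(a) For all sufficiently large $N$ and every $\varepsilon>0$ there is a Jacobi matrix
with
\[
T(\varepsilon)\ge\frac{\lfloor N/3\rfloor^2}{20\,\varepsilon}\ .
\]
(b) For any $N$ distinct eigenvalues, the supremum of $\int_{-\infty}^\infty u\,dt$
over the Jacobi matrices with this spectrum is at least $\frac\pi2\cdot\frac{N(N-1)}2$.
\end{Theorem}
\begin{Proof}
(a) We let two tight clusters of eigenvalues pass through one another, one pair at a
time. Put $n=\lfloor N/3\rfloor$. Let $\sigma_+$ be the probability measure of the
Jacobi matrix of size $N-n$ with zero diagonal and off-diagonal entries $e^{-n}$. Let
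$\sigma_-$ be that of the matrix of size $n$ with zero diagonal and off-diagonal
entries $e^{-n-1}$. Both are supported in $[-2e^{-n},2e^{-n}]$. By (\ref{bk}), their
Hankel determinants of orders $r\le N-n$ and $s\le n$ are $e^{-nr(r-1)}$ and
$e^{-(n+1)s(s-1)}$, respectively.

Let $\sigma$ be the sum of $\sigma_-$ and the translate of $\sigma_+$ by $1$. In
(\ref{hankel}), group the sets $S$ by the numbers $r$ and $s$ of their points in the
upper and lower clusters. Replace the differences between points of distinct
clusters by $1$, and each $e^{2t\lambda_\alpha}$ by $e^{2t}$ or $1$ according to the
cluster. For $0\le t\le n^2$ this changes each term by a factor
$\exp O(N^3e^{-n})$. So for large $N$ we have
$\frac12\widehat H_k\le H_k\le2\widehat H_k$, where
\[
\widehat H_k=\sum_{\substack{r+s=k\\ 0\le r\le N-n,\ 0\le s\le n}}\eta_{r,s}\ ,\qquad
\eta_{r,s}=e^{2tr-nr(r-1)-(n+1)s(s-1)}\ .
\]
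These terms satisfy
\[
\eta_{r+1,s+1}\,\eta_{r,s}=\eta_{r+1,s}\,\eta_{r,s+1}\ ,\qquad
\frac{\eta_{r+1,s}}{\eta_{r,s+1}}=e^{2(t-t_{r,s})}\ ,\qquad t_{r,s}=nr-(n+1)s\ .
\]

Suppose that $|t-t_{r,s}|\le\frac12$, where $0\le r<N-n$ and $0\le s<n$, and put
$k=r+s+1$. Since $t_{r+1,s-1}-t_{r,s}=2n+1$, the terms of $\widehat H_k$ decrease at
least by a factor $2$ at each step away from the pair $\eta_{r+1,s}$,
$\eta_{r,s+1}$. Hence $\widehat H_k\le2(\eta_{r+1,s}+\eta_{r,s+1})$. By (\ref{bk}),
\[
a_{k,k+1}^2\ge\frac1{16}\cdot\frac{\eta_{r+1,s+1}\,\eta_{r,s}}{4(\eta_{r+1,s}+\eta_{r,s+1})^2}
=\frac1{256\cosh^2(t-t_{r,s})}>\frac1{400}\ .
\]
Now $t_{0,0}=0$, and $t_{r,s}=n(r-s)-s$ takes every integer value from $1$ to $n^2$
for $1\le r-s\le n$, $0\le s<n$. For these pairs $r<2n\le N-n$. Thus $u>1/20$
throughout $[0,n^2]$, and the solution $20\varepsilon L(20\varepsilon t)$ proves (a).

(b) This is the scattering picture of \cite{moser}, with all collisions well
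separated. Choose $b_\alpha$ so that the lines $x\mapsto\lambda_\alpha x-b_\alpha$
cross at pairwise different abscissas $x_{\alpha\beta}$, and take
$w_\alpha=e^{-2\tau b_\alpha}$. By (\ref{bk}), $a_{k,k+1}^2$ is the variance of
$\sum_{\alpha\in S}\lambda_\alpha$ for the probability on sets $S$ proportional to
the terms of (\ref{hankel}).

Fix $\alpha<\beta$, let $S_0$ be the set of lines passing above their crossing, and
put $k=|S_0|+1$ and $t=\tau x_{\alpha\beta}+y$. As $\tau\to\infty$, the probability
concentrates on $S_0\cup\{\alpha\}$ and $S_0\cup\{\beta\}$, uniformly for bounded
$y$. Their odds are $e^{2g(y-y_0)}$, with $g=\lambda_\alpha-\lambda_\beta$ and $y_0$
independent of $\tau$. So $a_{k,k+1}\to g/(2\cosh g(y-y_0))$, whose integral over
${\mathbb R}$ is $\pi/2$. For large $\tau$, windows of any fixed width around the
$N(N-1)/2$ times $\tau x_{\alpha\beta}$ are disjoint. Since $u\ge a_{k,k+1}$, this
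proves (b).
\end{Proof}

The solution $L(t)$ constructed in (a), before scaling, has its spectrum in
$[-1,2]$. Let $c=20e^3\varepsilon\le1$, and start the QR algorithm from
$A_0=e^{cL(0)}$, whose spectrum lies in $[e^{-1},e^2]$. Then (\ref{lip}) gives
\[
u(A_l)\ge e^{-1}c\,u(L(cl))>e^2\varepsilon\ge\varepsilon\lambda_{\max}
\qquad\mbox{for all }\ 0\le l\le n^2/c\ .
\]
So the order $N^2/\varepsilon$ in Corollary \ref{corQR}(b) is also best possible,
even for matrices of bounded condition number.

Theorems \ref{thT} and \ref{thlow} determine the worst-case halting time up to an
absolute constant. For the length there remains a factor of order
$\sqrt{\log\log N}$ between Theorems \ref{thL} and \ref{thlow}. We leave open
whether $\int u\,dt\le\pi\nu/2$ holds for every solution.

\end{document}
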